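\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\VV}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\at}{{\rm at}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\inn}[1]{\langle #1\rangle}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Raman Relaxation of Degenerate Ground States\\ at Fixed Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
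A finite quantum system, whose lowest level is degenerate by symmetry, is coupled to a thermal field of acoustic phonons. We keep the coupling constant small but fixed and let the temperature $T$ tend to zero. We prove that the slowest resonances of the Liouvillean obey the Raman laws of spin-lattice relaxation: the $T^5$ law in general, the $T^7$ law under a parity selection rule, and Van Vleck's $T^9$ law for a Kramers doublet. The coefficients are the eigenvalues of an explicit Lindblad generator built from the interacting ground states.
\end{abstract}

\section{Introduction}

The relaxation of a small quantum system in a thermal field of massless bosons is the subject of a large mathematical literature (see \cite{DJP26} for a survey). Davies \cite{Dav} derived a master equation in the limit where the coupling constant $g$ tends to zero. For small nonzero $g$, Jak\v{s}i\'c and Pillet \cite{JP2,JP3} identified the relaxation rates with resonances of the Liouvillean. Their bound on $g$ vanishes with the temperature $T$. Return to equilibrium with a bound independent of $T$ was proven in \cite{BFS,DJ03,FM}, and estimates for long times can be found in \cite{DK,Mer22}. All these results rest on a spectral gap of the golden rule generator, that is, on processes involving one boson.

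The basic experiment on relaxation in solids lies outside this framework. A paramagnetic ion has a degenerate ground level, and no single phonon can induce a transition within this level. The golden rule therefore predicts a rate of order $g^2e^{-\Delta/T}$, where $\Delta$ is the excitation energy. At low temperature one observes a power of $T$ instead. Since the work of Waller \cite{Wal} and Kronig \cite{Kro} this has been attributed to Raman scattering of thermal phonons. Van Vleck \cite{VV} found the law $T^9$ for a Kramers doublet, where time reversal cancels the term of order $T^7$ present in other systems \cite{Orb}. Orbach and Blume \cite{OB} found a $T^5$ law for multiplets whose states are coupled to each other by the phonons. These laws are in constant use \cite{Lun,CL}. They are obtained by truncating the perturbation series at order $g^4$. At fixed $g$ this step needs justification, because the retained term vanishes like a high power of $T$, and the omitted terms must vanish as fast. To our knowledge none of the three laws has been proven. The closest rigorous result is due to Merkli \cite{Mer07}, who obtained relaxation times of order $g^{-4}$ for systems with degenerate levels, at fixed temperature and for $g\to0$.

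In this paper we prove the three laws at fixed coupling. We study a generalized spin boson Hamiltonian with the spectral density of acoustic phonons in three dimensions. We assume that a group of symmetries acts irreducibly on the ground level, of dimension $d$, and that the excited levels are unstable. We show that exactly $d^2$ resonances lie within a distance of order $T$ from the real axis, and we determine their asymptotics as $T\to0$. As a consequence, equilibrium correlation functions converge to those of a quantum Markov semigroup in a limit where only the temperature and the time scale are varied. The coefficients contain the coupling constant to all orders and reduce to the classical formulas for $g\to0$. We do need $g$ to be small, independently of $T$, and the coupling functions to be analytic.

Section \ref{sec:model} contains the precise statement. The other sections contain its proof.

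\section{Model and Statement of Results}\label{sec:model}

Let $\HH_\at$ be a finite dimensional Hilbert space and let $H_\at$ be a self-adjoint operator on it with lowest eigenvalue $0$. Let $P_\at$ be the corresponding eigenprojection and $d$ its rank. For any projection $P$ we write $\overline P=1-P$. A boson is labeled by $k=(u,\alpha)$, where $u$ is its energy and $\alpha\in\{1,\dots,n\}$, and $\int dk=\sum_\alpha\int du$. We denote by $\FF(I)$ the symmetric Fock space over $L^2(I;\C^n)$, by $\Omega$ its vacuum, by $P_\Omega$ the vacuum projection, and by $N$ the number operator. For real $g$ we define on $\HH_\at\otimes\FF(\R_+)$
\begin{equation}\label{eq:H}
H=H_\at+H_f+g\int_{u>0}u^{3/2}D(k)\big(a^*(k)+a(k)\big)\,dk,\qquad H_f=d\Gamma(u),
\end{equation}
where $D(k)=D_\alpha(u)\in\LL(\HH_\at)$. After a decomposition into partial waves, the power $u^{3/2}$ describes the coupling to the strain of an elastic solid, and also the dipole coupling to photons. We make three assumptions.

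\begin{itemize}
\item[(H1)] The functions $D_\alpha$ are even, and self-adjoint for real $u$. They are analytic in a strip around $\R$ and decay there faster than any power.
\item[(H2)] There is a group $\mathcal G$ of pairs $(v,o)$, with $v$ unitary or antiunitary on $\HH_\at$ and $o\in O(n)$, such that
$$vH_\at v^{-1}=H_\at,\qquad vD_\alpha(u)v^{-1}=\sum_\beta o_{\beta\alpha}D_\beta(u).$$
No proper nonzero subspace of $\ran P_\at$ is invariant under all $v$.
\item[(H3)] Let $p_E$ denote the eigenprojections of $H_\at$. For some $\gamma_0>0$,
$$\Gamma_\at:=\sum_{E>E'}\sum_\alpha (E-E')^3\,p_ED_\alpha(E-E')p_{E'}D_\alpha(E-E')p_E\ \ge\ \gamma_0\overline P_\at .$$
\end{itemize}
Hypothesis (H3) is the golden rule condition for the excited levels only. By (H2), $H$ commutes with the operators $S=v\otimes\Gamma(o)$. Here $\Gamma(o)$ is followed by complex conjugation of wave functions if $v$ is antiunitary.

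In Theorem \ref{thm:ground} we show that for small $g$ the ground state projection $P$ of $H$ has rank $d$. Let $R$ be the reduced resolvent of $H$ at the ground state energy, and put $D_\alpha=D_\alpha(0)$. We distinguish three cases. In each we define an exponent $\nu$ and self-adjoint operators $M_{\alpha\beta}$ on $\ran P$.
\begin{itemize}
\item[(a)] \emph{General case.} No further assumption is made, and
$$\nu=5,\qquad M_{\alpha\beta}=i[PD_\alpha P,PD_\beta P].$$
\item[(b)] \emph{Parity.} $\mathcal G$ contains a pair $(v,-1)$ with $v$ unitary and $vP_\at=P_\at$. Then
$$\nu=7,\qquad M_{\alpha\beta}=P(D_\alpha RD_\beta+D_\beta RD_\alpha)P.$$
\item[(c)] \emph{Kramers doublet.} $d=2$, and $\mathcal G$ contains a pair $(v,1)$ with $v$ antiunitary and $v^2=-1$. Then
$$\nu=9,\qquad M_{\alpha\beta}=iP(D_\alpha R^2D_\beta-D_\beta R^2D_\alpha)P.$$
\end{itemize}
Although $R$ is unbounded, $RD_\alpha P$ is bounded in cases (b) and (c), again by Theorem \ref{thm:ground}. On $\LL(\ran P)$, with the Hilbert-Schmidt scalar product, we define the nonnegative operator
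\begin{equation}\label{eq:D}
\mathcal D\varphi=c_\nu\,g^4\sum_{\alpha,\beta}\big[M_{\alpha\beta},[M_{\alpha\beta},\varphi]\big],\qquad c_\nu=\pi\,(\nu-1)!\,\zeta(\nu-1),
\end{equation}
where $\zeta$ is the Riemann zeta function.

At temperature $T>0$ we use the Araki-Woods representation in the form of \cite{JP2}. The Hilbert space is $\KK=\LL(\HH_\at)\otimes\FF(\R)$, and matrices act on it by left multiplication. We set
$$f(u)=u\Big(\frac{u}{1-e^{-u/T}}\Big)^{1/2},\qquad V=\int f(u)D(k)\big(a^*(k)+a(k)\big)dk .$$
The modular conjugation $J$ acts by $X\mapsto X^*$ on the first factor and by $\psi(u)\mapsto-\overline{\psi(-u)}$ on each boson. The Liouvillean is
$$L=L_0+gI,\qquad L_0=[H_\at,\,\cdot\,]+d\Gamma(u),\qquad I=V-JVJ .$$
We use the following standard facts \cite{DJ03,DJP03,FM}. The operator $L$ is essentially self-adjoint on $D(L_0)\cap D(N)$. The vector
\begin{equation}\label{eq:KMS}
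e^{-(L_0+gV)/2T}\big(e^{-H_\at/2T}\otimes\Omega\big)
\end{equation}
is well defined. Its normalization $\Omega_T$ represents the equilibrium state and satisfies $L\Omega_T=0$ and $J\Omega_T=\Omega_T$. The equilibrium correlation function of $X',X\in\LL(\HH_\at)$ is
$$C_T(X',X;t)=\inn{X'\Omega_T,e^{itL}X\Omega_T}.$$
By resonances of $L$ we mean, as in \cite{JP2}, the eigenvalues of its complex translate $L_+$, which is defined in \eqref{eq:Lpm}.

\begin{theorem}\label{thm:main}
Assume (H1)--(H3) and let one of the cases (a), (b), (c) be given. There is a $g_0>0$ such that for every $g$ with $0<|g|\le g_0$ there are positive constants $c_g,C_g,T_g$ with the following property. For $0<T\le T_g$ there are linear maps $\Lambda_T$ on $\LL(\ran P)$ and $\xi_T,\xi'_T:\LL(\HH_\at)\to\LL(\ran P)$ such that for all $t\ge0$
\begin{equation}\label{eq:expansion}
\Big|C_T(X',X;t)-\frac1d\tr\big(\xi'_T(X')^*e^{-t\Lambda_T}\xi_T(X)\big)\Big|\le C_g\|X'\|\|X\|e^{-c_gTt}.
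\end{equation}
The $d^2$ eigenvalues of $i\Lambda_T$ are the resonances of $L$ in $\{\im z\le c_gT\}$. As $T\to0$, both $\xi_T(X)$ and $\xi'_T(X)$ converge to $PXP$, and
\begin{equation}\label{eq:main}
\Lambda_T=T^\nu\big(\mathcal D+o(1)\big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Under the same assumptions we have for every $s>0$
$$\lim_{T\to0}C_T(X',X;T^{-\nu}s)=\frac1d\tr\big((PX'P)^*e^{-s\mathcal D}(PXP)\big).$$
Suppose in addition that $d\ge2$ and that only scalars commute with all $M_{\alpha\beta}$. Let $\lambda_1$ be the smallest positive eigenvalue of $\mathcal D$. Then for small $T$ the spectrum of $L$ is absolutely continuous apart from the simple eigenvalue $0$. The relaxation rate, that is, the smallest imaginary part of a nonzero resonance, equals $(\lambda_1+o(1))T^\nu$.
\end{corollary}

\begin{remark}
The estimates of Theorem \ref{thm:ground} are uniform in $g$. The argument for its part (iv) therefore also shows that for $g\to0$ the operators $M_{\alpha\beta}$ converge to the same expressions formed with $P_\at$ and $H_\at^{-1}\overline P_\at$. With these limits, \eqref{eq:D} is the formula of fourth order perturbation theory.
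\end{remark}

\begin{remark}
All three exponents occur. Let $n=3$, $\Delta>0$ and $D_\alpha(u)=e^{-u^2}D_\alpha$, and let $\mathsf s_\alpha$ be the Pauli matrices.
\begin{itemize}
\item[(a)] Take $\HH_\at=\C^2$, $H_\at=0$, $D_\alpha=\mathsf s_\alpha$, with the rotations as symmetries.
\item[(b)] Take $\HH_\at=\C^4$ with basis $e_0,\dots,e_3$, $H_\at=\Delta|e_0\rangle\langle e_0|$ and $D_\alpha=|e_\alpha\rangle\langle e_0|+|e_0\rangle\langle e_\alpha|$. The symmetries are the rotations and $e_0\mapsto-e_0$.
\item[(c)] Take $\HH_\at=\C^2\otimes\C^2$, $H_\at=\operatorname{diag}(0,\Delta)\otimes1$, $D_\alpha=\mathsf s_2\otimes\mathsf s_\alpha$, and $v\psi=(1\otimes\mathsf s_2)\overline\psi$.
\end{itemize}
In each example the $M_{\alpha\beta}$ have trivial commutant at $g=0$, and hence for small $g$. In the last one $\lambda_1=64\,c_9\,\Delta^{-4}g^4(1+o(1))$ as $g\to0$.
\end{remark}

We now outline the proof. Perturbation theory in $g$ is of no use, since the quantity to be computed is far smaller than any fixed power of $g$. We split the field at an energy $\sigma$ slightly larger than $T$. The hard bosons are not thermally excited, and we include them in the small system to all orders. This leaves the ground level degenerate and creates a gap of order $\sigma$. The coupling to the soft bosons has size $\sigma^2$, so that $T$ itself becomes the small parameter. We then compute the evolution of the dressed ground states up to a time $t_*$ slightly larger than $1/T$. By symmetry, the part of this evolution which distinguishes between the ground states is quadratic in a single amplitude. That amplitude is needed only to leading order. A spectral estimate shows that at time $t_*$ only $d^2$ resonances contribute, and comparing the times $t_*$ and $2t_*$ determines them.

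Several of the tools are known. Gaps created by an infrared cutoff are used for example in \cite{BFP}, and ground states protected by a symmetry are constructed in \cite{HL22}. Cutoffs depending on the small parameter were used in \cite{HL17} to resolve a degeneracy at second order. Our spectral estimate combines the complex translations of \cite{JP2} with the numerical range argument of \cite{DJ01} and the modified commutator of \cite{BFSS,FM}. The dressing in Section \ref{sec:split} is a first order Schrieffer-Wolff transformation \cite{SW}.

Section \ref{sec:ground} treats the hard bosons at zero temperature, and Section \ref{sec:split} introduces the splitting of the field. The spectral estimate is proven in Section \ref{sec:res}. The evolution up to time $2t_*$ is computed in Section \ref{sec:dyn}, and Section \ref{sec:proof} combines the two. Constants $C$ do not depend on $T$ or $g$. The symbols $o(1)$ and $O(T^\infty)$ refer to $T\to0$ at fixed $g$.

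\section{Ground States with an Infrared Cutoff}\label{sec:ground}

Let $m:\R_+\to[0,1]$ be measurable and put $G(k)=m(u)u^{3/2}D(k)$. For $\tau\ge0$ let $H_\tau$ be the operator \eqref{eq:H} with coupling function $G$, acting on $\HH_\tau=\HH_\at\otimes\FF([\tau,\infty))$. We write $E_\tau$ for the bottom of its spectrum, $K_\tau=H_\tau-E_\tau$, $P_\tau=1_{\{0\}}(K_\tau)$ and $R_\tau=K_\tau^{-1}\overline P_\tau$. For $m=1$ and $\tau=0$ these are the objects of Section \ref{sec:model}.

\begin{theorem}[Ground States]\label{thm:ground}
There are $g_0>0$ and $\tau_0\in(0,1/2]$ such that the following holds for $|g|\le g_0$, for $0\le\sigma<\tau\le\tau_0$ and for all $m$.
\begin{itemize}
\item[(i)] $P_\sigma$ has rank $d$, and the symmetries act on $\ran P_\sigma$ as they do on $\ran P_\at$. Moreover $K_\tau\ge\frac\tau2\overline P_\tau$ and
$$\|P_\sigma-P_\at\otimes P_\Omega\|+\|N^{1/2}P_\sigma\|\le C|g|.$$
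\item[(ii)] $\|P_\sigma-P_\tau\otimes P_\Omega\|\le C\tau$.
\item[(iii)] $\|1_{(0,r]}(K_\sigma)D(k)P_\sigma\|\le Cr$ for all $r>0$ and $k$. In cases (b) and (c) the bound improves to $Cr^{3/2}$. Consequently $\|R_\tau D(k)P_\tau\|\le C|\log\tau|$, and in cases (b) and (c) $\|R_\sigma D(k)P_\sigma\|\le C$.
\item[(iv)] Let $\sigma\to0$, with $m=m_\sigma$ equal to $1$ on $[2\sigma,\infty)$. Then $P_\sigma\otimes P_\Omega\to P$. In cases (b) and (c), for $l=1,2$ and uniformly in $|u|,|u'|\le2\sigma$,
$$P_\sigma D_\alpha(u)R_\sigma^lD_\beta(u')P_\sigma\otimes P_\Omega\to PD_\alpha R^lD_\beta P .$$
\end{itemize}
\end{theorem}

We call an operator on $\ran P_\tau$ scalar if it is a multiple of $P_\tau$. The following lemma uses only part (i) for positive cutoffs.

\begin{lemma}[Selection Rules]\label{lem:sel}
Let $0<\tau\le\tau_0$. For every bounded Borel function $\phi$ the operator $\sum_\alpha P_\tau D_\alpha(u)\phi(K_\tau)D_\alpha(u)P_\tau$ is scalar. In case (b), $P_\tau D(k)P_\tau=0$. In case (c), the operators $P_\tau D(k)P_\tau$ and $P_\tau\big(D(k)R_\tau D(k')+D(k')R_\tau D(k)\big)P_\tau$ are scalar.
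\end{lemma}
\begin{proof}
A self-adjoint operator which commutes with an irreducible family is scalar, since its eigenspaces are invariant. This proves the first claim for real $\phi$, and hence for all $\phi$. In case (b) the parity acts as the identity on $\ran P_\tau$ and changes the sign of $D(k)$. In case (c) the time reversal $S$ satisfies $S^2=-1$, so it is irreducible by itself on the two dimensional space $\ran P_\tau$. It commutes with both operators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ground}]
We begin with a positive cutoff $\tau$ and put $F=1_{[0,\tau/2]}(K_\tau)$. The pull-through formula reads
\begin{equation}\label{eq:pull}
a(k)\psi=(K_\tau+u)^{-1}\big(a(k)K_\tau\psi-gG(k)\psi\big).
\end{equation}
It gives $\|N^{1/2}F\|\le\frac12\|N^{1/2}F\|+C|g|$, and the norm is finite because $N\le H_f/\tau$. From $H_\tau\ge H_\at-Cg^2$ and $E_\tau\le0$ we get $H_\at\le K_\tau+Cg^2$. Therefore
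$$\|(1-P_\at\otimes P_\Omega)F\|^2\le C\big(g^2+\|K_\tau F\|\big)<1$$
if $g_0$ and $\tau_0$ are small. So $P_\at\otimes P_\Omega$ maps $\ran F$ injectively into $\ran P_\at\otimes\Omega$, and $E_\tau$ is an eigenvalue. This map intertwines the symmetries. By (H2) the image of $\ran P_\tau$ is everything. Thus $F=P_\tau$, and (i) follows for positive cutoffs.

Now let $0\le\sigma<\tau$. We write $\HH_\sigma=\HH_\tau\otimes\FF([\sigma,\tau))$ and $H_\sigma=H_\tau+H_f'+gW'$. Then $E_\sigma\le E_\tau$. By \eqref{eq:field},
$$\|W'(H'_f+\tau)^{-1/2}\|\le C\tau^{3/2},\qquad K_\sigma\ge H'_f+gW'\ge\tfrac12H_f'-C\tau^3 .$$
Hence $F=1_{[0,\tau/4]}(K_\sigma)$ satisfies $\|W'F\|\le C\tau^2$. The operator $K_\sigma-gW'$ commutes with $K_\tau$ and is at least $K_\tau$. It follows that
$$\|K_\tau F\|\le\|\overline P_\tau(K_\sigma-gW')F\|\le\tfrac\tau4\|\overline P_\tau F\|+C\tau^2\le\tfrac12\|K_\tau F\|+C\tau^2,$$
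and so
\begin{equation}\label{eq:low}
\|K_\tau F\|\le C\tau^2,\qquad\|\overline P_\tau F\|\le C\tau .
\end{equation}
By \eqref{eq:pull}, a normalized ground state $\psi$ of $H_\sigma$ satisfies $\|a(k)\psi\|\le Cu^{1/2}$. Together with \eqref{eq:low} this gives
\begin{equation}\label{eq:proj}
\|(1-P_\tau\otimes P_\Omega)P_\sigma\|\le C\tau .
\end{equation}
For $\sigma>0$ both projections have rank $d$, which proves (ii). Hence $P_\tau\otimes P_\Omega$ converges as $\tau\to0$. For $\sigma=0$ the operators $H_\tau+H'_f$ converge to $H_0$ in norm resolvent sense, so the range of the limit consists of ground states of $H_0$. By \eqref{eq:proj} there are no others. This proves (i) and (ii) for $\sigma=0$.

For (iii) put $\tau=4r$. We may assume $\sigma<\tau\le\tau_0$, since otherwise the claim is trivial. Let $F'=F-P_\sigma$. By (ii) we may replace $P_\sigma$ in $F'D(k)P_\sigma$ by $P_\tau\otimes P_\Omega$, with an error $C\tau$. We can then insert $P_\tau\otimes P_\Omega+\overline P_\tau$ to the left of $D(k)$. By (ii) and \eqref{eq:low}, both terms are bounded by $C\tau$. This is the first bound, and summation over dyadic intervals gives $\|R_\tau D(k)P_\tau\|\le C|\log\tau|$.

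In cases (b) and (c), Lemma \ref{lem:sel} gives a number $x$ such that $X=D(k)-x$ satisfies $P_\tau XP_\tau=0$. Since $F'P_\sigma=0$,
$$\|F'D(k)P_\sigma\|\le\|FXF\|\le C\|\overline P_\tau F\|^2+2\|K_\tau F\|\|R_\tau D(k)P_\tau\|\le C\tau^2|\log\tau| .$$
This proves the improved bound, and the last claim of (iii) follows by dyadic summation.

The first claim of (iv) follows from (ii) with $\tau=2\sigma$, applied to $m=m_\sigma$ and to $m=1$. For the second, split the function $x^{-l}$ on $(0,\infty)$ into a part supported in $(0,r]$ and a continuous part which vanishes near $0$. By (iii) the first part contributes at most $Cr$, uniformly in $\sigma$. The contribution of the second part converges, by norm resolvent convergence.
\end{proof}

\section{Separation of Hard and Soft Bosons}\label{sec:split}

From now on
$$\epsilon=10^{-3},\qquad\sigma=T^{1-\epsilon},\qquad t_*=T^{-1-2\epsilon}.$$
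In order to split the field smoothly we add to $\KK$ a second copy $a'(k)$ of the bosons, which is not coupled to anything. The operators $d\Gamma(u)$, $N$, $J$ and the symmetries act on both copies, and $\Omega_T$ is tensored with the vacuum. This does not change the correlation functions. The new bosons only add copies of the resonances, shifted by $\R+iT\{1,2,\dots\}$, and these will play no role.

We fix smooth even functions $\chi,\overline\chi$ with values in $[0,1]$ and $\chi^2+\overline\chi^2=1$, such that $\chi(x)=0$ for $|x|\le1$ and $\chi(x)=1$ for $|x|\ge2$. Put $\chi_h(u)=\chi(u/\sigma)$ and $\chi_s(u)=\overline\chi(u/\sigma)$. Then
$$a_h=\chi_ha-\chi_sa',\qquad a_s=\chi_sa+\chi_ha'$$
are independent Bose fields, and $a=\chi_ha_h+\chi_sa_s$. We apply Section \ref{sec:ground} with $m=\chi_h$.

The vectors without $a_h$-bosons in $(-\sigma,\sigma)$ form a subspace which reduces $L$. We identify it with $\LL^2(\HH_\sigma)\otimes\FF_s$, where $\LL^2$ denotes the Hilbert-Schmidt operators and $\FF_s$ is the Fock space of $a_s$. Here the operators $a_h(k)$ with $u>0$ act from the left, and $J$ acts on the first factor by taking adjoints. On this subspace we define
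\begin{gather*}
\Phi(k)=\chi_s(u)\big(f(u)a_s^*(u,\alpha)+f(-u)a_s(-u,\alpha)\big),\qquad W=\int D(k)\Phi(k)\,dk,\\
\hat L_0=[K_\sigma,\,\cdot\,]+d\Gamma(u),\qquad\hat L=\hat L_0+g(W-JWJ).
\end{gather*}
Thus $\hat L$ arises from $L$ if the hard bosons are given temperature zero. For $|u|\ge\sigma$ we have $|f(u)-u_+^{3/2}|\le C|u|^{3/2}e^{-|u|/2T}$, and therefore
\begin{equation}\label{eq:LLhat}
\|(L-\hat L)(N+1)^{-1/2}\|=O(T^\infty).
\end{equation}
We have $\Phi(u,\alpha)^*=\Phi(-u,\alpha)$ and $[\hat L_0,\Phi(k)]=u\Phi(k)$. A direct computation shows that $\Phi(k)$ commutes with $J\Phi(k')J$ and that
\begin{equation}\label{eq:cross}
\inn{\Omega,\Phi(k)J\Phi(k')J\Omega}=\chi_s(u)^2\varrho(u)\delta(k-k'),\qquad\varrho(u)=\frac{u^3}{2\sinh(u/2T)} .
\end{equation}

We dress the ground states with soft bosons by means of the operator
$$Q=P_\sigma+Z-Y,\qquad Y=g\int R_\sigma D(k)P_\sigma\Phi(k)\,dk .$$
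Here $Z=0$ in cases (b) and (c), and in case (a)
$$Z=-g\int u^{-1}P_\sigma D(k)P_\sigma\Phi(k)\,dk=-Z^* .$$
For $\varphi\in\LL(\ran P_\sigma)$ we put
$$\VV_0\varphi=\varphi\otimes\Omega,\qquad\VV=Q\,JQJ\,\VV_0 .$$
Let $\Pi$ be the orthogonal projection onto $\LL(\ran P_\at)\otimes\Omega$, and let $A=d\Gamma(-i\partial_u)$ be the generator of translations of the bosons $a$ and $a'$.

\begin{proposition}[Reference Vectors]\label{prop:ref}
For small $T$ the following holds.
\begin{itemize}
\item[(i)] $\|\VV_0\VV_0^*-\Pi\|+\|N^{1/2}\VV_0\|\le C|g|$, $\ \|L\VV_0\|\le C\sigma^2$, and $\|\VV-\VV_0\|=o(1)$.
\item[(ii)] $\|(e^{itL}-e^{it\hat L})\VV\|=O(T^\infty)$, uniformly for $|t|\le2t_*$.
\item[(iii)] $\|1(|A|>T^{-1-\epsilon})\VV\|=O(T^\infty)$.
\end{itemize}
\end{proposition}
\begin{proof}
By \eqref{eq:f}, $\|\chi_sf\|_2\le C\sigma^2$ and $\|\chi_sf/u\|_2\le C\sigma$. So (i) follows from Theorem \ref{thm:ground}, $\hat L_0\VV_0=0$ and \eqref{eq:LLhat}. Part (ii) follows from Duhamel's formula, \eqref{eq:LLhat} and Lemma \ref{lem:N}.

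For (iii) we expand $D(k)$ in a fixed basis of matrices $X$. Then $\Psi=\VV\varphi$, with $\|\varphi\|=1$, is a finite sum of vectors $|\eta\rangle\langle\eta'|\otimes\omega$ with bounded coefficients. Each of $\eta,\eta'$ is a ground state $\psi$ of $H_\sigma$ or has the form $R_\sigma X\psi$. The vector $\omega$ contains at most two soft bosons, and by \eqref{eq:f} each derivative of their wave functions costs at most a factor $C/T$. Iterating the pull-through formula gives, with $\mathbf a=a(k_1)\cdots a(k_l)$,
$$\mathbf a\eta=(K_\sigma+u_1+\dots+u_l)^{-1}\Big(\mathbf aK_\sigma\eta-g\sum_iG(k_i)\prod_{i'\ne i}a(k_{i'})\eta\Big).$$
Here $G$ is smooth and vanishes for $u\le\sigma$. By induction on $l$, the function $\mathbf a\psi$ is smooth on $\R^l$ and
$$\|\partial^\mu\mathbf a\psi\|\le C_{l,\mu}\,\sigma^{-|\mu|}\prod_i(1+|u_i|)^{-2}.$$
Since $K_\sigma R_\sigma X\psi=X\psi-P_\sigma X\psi$, the same bound holds for $R_\sigma X\psi$ with an additional factor $\sigma^{-1}$. It follows that
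\begin{equation}\label{eq:reg}
\|\partial^\mu c_1(k_1)\cdots c_l(k_l)\Psi\|_{L^2}\le C_{l,\mu}T^{-2-|\mu|}
\end{equation}
for all choices $c_i\in\{a_h,a_s\}$. Derivatives of $\chi_h$ and $\chi_s$ cost a factor $C/\sigma$, so \eqref{eq:reg} also holds for $c_i\in\{a,a'\}$. After normal ordering, $\inn{\Psi,A^{2p}\Psi}$ is a finite sum of scalar products of such functions, with $2p$ derivatives in total. Hence $\|A^p\VV\|\le C_pT^{-2-p}$ for every $p$. This implies (iii).
\end{proof}

\section{Resonances Near the Real Axis}\label{sec:res}

Let $I_\pm$ be obtained from $I$ by replacing $u$ by $u\pm iT$ in the coefficients of $a^*(k)$ and $a(k)$. On $D(L_0)\cap D(N)$ we define
\begin{equation}\label{eq:Lpm}
L_\pm=L_0\pm iTN+gI_\pm .
\end{equation}
Since $I_\pm$ is bounded relative to $N^{1/2}$, these operators are closed and $L_+^*=L_-$. By (H1) and \eqref{eq:f},
\begin{equation}\label{eq:Idiff}
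|\inn{\psi',(I_\pm-I)\psi}|\le CT\big(\|N^{1/2}\psi'\|\|\psi\|+\|\psi'\|\|N^{1/2}\psi\|\big).
\end{equation}
Thus $\im L_+\ge-CT$. Points far down in the lower half plane belong to the resolvent set of $L_+$. Hence $iL_+$ generates a semigroup with $\|e^{itL_+}\|\le e^{CTt}$. By Lemma \ref{lem:trans}, for $t\ge0$, $w\in D(e^{-TA})$ and $w'\in D(e^{TA})$,
\begin{equation}\label{eq:trans}
\inn{w',e^{itL}w}=\inn{e^{TA}w',e^{itL_+}e^{-TA}w}.
\end{equation}

\begin{theorem}[Slow Resonances]\label{thm:res}
There is a $g_0>0$ such that for $0<|g|\le g_0$ there is a $c_g>0$ for which the following holds, with $\gamma=c_gT$ and $T$ small.
\begin{itemize}
\item[(i)] The spectrum of $L_+$ in $\{\im z\le\gamma\}$ lies in $\{|z|<\gamma/2\}$. Its Riesz projection $\mathcal P$ has rank at most $d^2$.
\item[(ii)] $\|e^{itL_+}(1-\mathcal P)\|\le C_ge^{-\gamma t}$ for $t\ge0$.
\item[(iii)] $L_+$ has no spectrum in $\{\im z<0\}$. Moreover $e^{\mp TA}\ker L\subset\ker L_\pm$ and $\|e^{\mp TA}\Omega_T\|\le2$. In particular $0$ is an eigenvalue of $L_+$.
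\end{itemize}
\end{theorem}

The proof is based on the next lemma, in which $\delta=(10d)^{-2}$.

\begin{lemma}[Positive Commutator]\label{lem:pc}
For every sufficiently large $\lambda$ there is a $g_0>0$ with the following property. For $0<|g|\le g_0$ there is a self-adjoint operator $B$ of finite rank, independent of $T$, such that for small $T$ and $\psi\in D(L_0)\cap D(N)$
\begin{equation}\label{eq:pc}
\pm\frac1T\im\inn{(1\pm TB)\psi,L_\pm\psi}\ge\frac12\|N^{1/2}\psi\|^2+\lambda g^2\big(\|\overline\Pi\psi\|^2-\delta\|\psi\|^2\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $I^0$ be obtained from $I$ by replacing $f(u)$ by $u_+^{3/2}$. Then $\|(I-I^0)(N+1)^{-1/2}\|=o(1)$. For an eigenvalue $e$ of $[H_\at,\,\cdot\,]$ let $\Pi_e$ be the eigenprojection tensored with $P_\Omega$. For $r>0$ put
$$B_1=r^{-3/2}\sum_e1_{[-r,r]}(L_0-e)I^0\Pi_e,\qquad\Sigma=P_\Omega(I^0B_1+B_1^*I^0)P_\Omega .$$
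The two parts of $I^0$ create bosons with opposite signs of $u$. If $[H_\at,X]=eX$, we therefore have
$$\lim_{r\to0}\frac1{2r}\big\|1_{[-r,r]}(L_0-e)I^0(X\otimes\Omega)\big\|^2=\tr\big(X^*\Gamma_\at X+X\Gamma_\at X^*\big).$$
By (H3) the limit is at least $\gamma_0\|\overline\Pi(X\otimes\Omega)\|^2$. Put $\lambda=4\gamma_0r^{-1/2}$. For small $r$ we obtain
$$\|[L_0,B_1]\|\le C,\qquad\Sigma_{\rm diag}:=\sum_e\Pi_e\Sigma\Pi_e\ge\lambda\big(P_\Omega-\Pi-\delta/3\big),$$
with $C$ independent of $r$. Choose a self-adjoint $B_0=P_\Omega B_0P_\Omega$ with $\frac1{2i}[B_0,L_0]=\Sigma_{\rm diag}-\Sigma$, and set $B=-2ig(B_1-B_1^*)+g^2B_0$. Then
$$\frac1{2i}[B,L]=g\big([L_0,B_1]+g[I,B_1]+{\rm h.c.}\big)+g^2(\Sigma_{\rm diag}-\Sigma)+\frac{g^3}{2i}[B_0,I].$$
The compression of this operator to $\ran P_\Omega$ is $g^2\Sigma_{\rm diag}+o(1)$. Its other blocks are bounded by $C|g|+C_rg^2$. Furthermore $\|B(L_\pm-L)\|=o(1)$. Using \eqref{eq:Idiff}, the left hand side of \eqref{eq:pc} is therefore at least
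\begin{align*}
&\|N^{1/2}\psi\|^2-(C|g|+C_rg^2)\|N^{1/2}\psi\|\|\psi\|\\
&\qquad+\lambda g^2\big(\|(P_\Omega-\Pi)\psi\|^2-\tfrac\delta3\|\psi\|^2\big)-o(1)\|\psi\|^2 .
\end{align*}
Let $r$ be so small that $4C^2\le\lambda\delta/3$. Then choose $g_0$ such that $C_rg_0\le C$ and $\lambda g_0^2\le1/4$. The second term is now at least $-\frac14\|N^{1/2}\psi\|^2-\frac\delta3\lambda g^2\|\psi\|^2$. Since $\frac14N\ge\lambda g^2\overline P_\Omega$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
(i) Put $\gamma=\delta\lambda g^2T$. Suppose that $\|\psi\|=1$, $\im z\le\gamma$ and $\|(L_+-z)\psi\|\le\gamma/16$. For small $T$ the left hand side of \eqref{eq:pc} is then at most $2\gamma/T$. Hence $\|\overline\Pi\psi\|^2\le3\delta$ and $\|N^{1/2}\psi\|^2\le\lambda g^2$. By Proposition \ref{prop:ref}(i), $\|\VV_0^*\psi\|\ge1/2$ if $g_0$ is small. The same proposition and \eqref{eq:Idiff} give
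$$\frac{|z|}2\le\frac\gamma{16}+\|\VV_0^*L\psi\|+\|\VV_0^*(L_+-L)\psi\|\le\frac\gamma{16}+C\sigma^2+Cg^2T(1+\sqrt\lambda).$$
Here $C$ does not depend on $\lambda$. We fix $\lambda$ so large that the last term is at most $\gamma/32$. Since $\sigma^2=o(T)$, we obtain $|z|\le\gamma/4$.

Thus $L_+-z$ is bounded below by $\gamma/16$ on the set $\{\im z\le\gamma,\ |z|\ge\gamma/2\}$. This set is connected and meets the resolvent set. So it is contained in the resolvent set, and on it
\begin{equation}\label{eq:resolvent}
\|(L_+-z)^{-1}\|\le16/\gamma .
\end{equation}

By \eqref{eq:pc}, the finite rank perturbation $L_++i\lambda g^2T(1+TB)^{-1}\Pi$ has no spectrum in $\{\im z\le\gamma\}$. The analytic Fredholm theorem shows that $\mathcal P$ has finite rank $q$. Choose a basis $\psi_1,\dots,\psi_q$ of $\ran\mathcal P$ which is orthonormal for $\inn{\,\cdot\,,(1+TB)\,\cdot\,}$, and sum \eqref{eq:pc} over it. The left hand side becomes $T^{-1}\im\tr(L_+\mathcal P)$, which is at most $\delta\lambda g^2q$. For small $T$ we have $\|\psi_i\|^2\ge1-\delta$ and $\sum_i\|\Pi\psi_i\|^2\le(1+\delta)d^2$. Hence $(1-3\delta)q\le(1+\delta)d^2$, and this implies $q\le d^2$.

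(ii) By \eqref{eq:resolvent}, $\|\mathcal P\|\le8$. By the maximum principle, the restriction of $L_+$ to $\ker\mathcal P$ satisfies \eqref{eq:resolvent} on the whole half plane $\{\im z\le\gamma\}$. We use the Gearhart-Pr\"uss theorem in the following form \cite[Proposition 2.1]{HS}. Suppose a semigroup on a Hilbert space is bounded by $e^{\omega_1t}$, and the resolvent of its generator is bounded by $1/\rho$ on $\{\operatorname{Re}z\ge\omega\}$, where $\omega<\omega_1$. Then the semigroup is bounded by $(1+2(\omega_1-\omega)/\rho)e^{\omega t}$. With $\omega_1=CT$, $\omega=-\gamma$ and $\rho=\gamma/16$ this gives (ii).

(iii) The Laplace transform of \eqref{eq:trans} and analytic continuation give
\begin{equation}\label{eq:transres}
\inn{w',(L-z)^{-1}w}=\inn{e^{TA}w',(L_+-z)^{-1}e^{-TA}w},\qquad\im z<0 .
\end{equation}
The vectors on the right range over dense sets. So $(L_+-z)^{-1}$ has no pole with $\im z<0$, and at most a simple pole at $0$. Let $-\mathcal P_0$ be its residue there. Multiplying by $-z$ and letting $z\to0$ along the imaginary axis, we find
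$$e^{-TA}1_{\{0\}}(L)w=\mathcal P_0e^{-TA}w\in\ker L_+ .$$
The vectors $1_{\{0\}}(L)w$ thus form a dense and finite dimensional subspace of $\ker L$, which must be all of $\ker L$. The claim for $L_-$ follows by taking adjoints. For $\psi=e^{\mp TA}\Omega_T$ the left hand side of \eqref{eq:pc} vanishes, so $\|\overline\Pi\psi\|^2\le\delta\|\psi\|^2$. Since $\Pi\psi=\Pi\Omega_T$, this gives $\|\psi\|\le2$.
\end{proof}

\section{Evolution on the Intermediate Time Scale}\label{sec:dyn}

In this section we compute the map
$$\mathcal C(t)=\VV^*e^{it\hat L}\VV$$
on $\LL(\ran P_\sigma)$. We identify $\ran P_\sigma$ with $\ran P$ by the partial isometry in the polar decomposition of $P(P_\sigma\otimes P_\Omega)$. The traceless part of a $d\times d$ matrix $M$ is denoted by $M^\circ$. We use the same notation, and the word scalar, for matrices whose entries are operators on $\FF_s$. Put
$$\mathcal E\varphi=2c_\nu g^4\sum_{\alpha,\beta}M^\circ_{\alpha\beta}\,\varphi\,M^\circ_{\alpha\beta}.$$

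\begin{theorem}[Second Order Step]\label{thm:dyn}
There are real numbers $\kappa(t)=1+o(1)$ such that, uniformly for $t\in[t_*,2t_*]$,
$$\mathcal C(t)=\kappa(t)+tT^\nu\big(\mathcal E+o(1)\big).$$
\end{theorem}

We prove it with the help of two lemmas. For an operator $X$ write $X(s)=e^{is\hat L_0}Xe^{-is\hat L_0}$, and put
$$L_1=\hat L_0+gW,\qquad U(s,t)=e^{is\hat L_0}e^{i(t-s)L_1}e^{-it\hat L_0},\qquad\mathcal A=Q^*U(0,t)Q(t).$$
Since $Q=QP_\sigma$, the amplitude $\mathcal A$ is a $d\times d$ matrix of operators on $\FF_s$.

\begin{lemma}[Absence of Linear Terms]\label{lem:quad}
There is a real number $\kappa(t)$ such that
$$\mathcal C(t)=\kappa(t)+\VV_0^*\,\mathcal A^\circ\,J\mathcal A^\circ J\,\VV_0 .$$
\end{lemma}
\begin{proof}
Operators built from left multiplications and the fields $\Phi$ commute with the $J$-conjugates of such operators. Hence
$$e^{it\hat L}=U(0,t)\,JU(0,t)J\,e^{it\hat L_0},\qquad\mathcal C(t)=\VV_0^*\,\mathcal A\,J\mathcal AJ\,\VV_0 .$$
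Splitting $\mathcal A$ into its scalar and traceless parts gives
$$\mathcal C(t)\varphi=\kappa\varphi+x\varphi+\varphi y+\sum_ix_i\varphi y_i$$
with traceless matrices $x,y,x_i,y_i$. The last term is $\VV_0^*\mathcal A^\circ J\mathcal A^\circ J\VV_0\varphi$. Each of the four terms is uniquely determined by $\mathcal C(t)$.

The operator $J$ commutes with $e^{it\hat L}$, and $J\VV\varphi=\VV\varphi^*$. Therefore $\kappa$ is real and $y=x^*$. A symmetry acts on $\KK$ by $v(\,\cdot\,)v^{-1}\otimes\Gamma(o)$, with the same convention as before for antiunitary $v$. This action commutes with $\hat L$, $J$ and $Q$. Conjugation with the map $\varphi\mapsto S\varphi S^{-1}$ thus leaves $\mathcal C(t)$ unchanged if $S$ is unitary. If $S$ is antiunitary, it turns $\mathcal C(t)$ into $\mathcal C(-t)=\mathcal C(t)^*$. So $SxS^{-1}=x$ in the first case and $SxS^{-1}=x^*$ in the second. In both cases $S$ commutes with the self-adjoint matrices $x+x^*$ and $i(x-x^*)$. By irreducibility they are scalar, and since they are traceless they vanish.
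\end{proof}

We write $X=\OO(p)$ if there is a $q$ such that for all $l\ge0$
$$\|(N_s+1)^lX^\#(N_s+1)^{-l-q}\|\le C_lT^{p-C\epsilon},\qquad X^\#\in\{X,X^*\},$$
where $N_s$ counts the soft bosons. The constant in the exponent may grow from line to line but stays below $50$. Orders add under multiplication, and an integration over $[0,t]$ with $t\le2t_*$ lowers the order by one. We also put $j=(\nu-7)/2$, so that $j=-1,0,1$ in cases (a), (b), (c), and
$$Y'=g\int u\,R_\sigma D(k)P_\sigma\Phi(k)\,dk .$$
By \eqref{eq:f} and Theorem \ref{thm:ground}(iii),
\begin{equation}\label{eq:orders}
Z=\OO(1),\qquad W,\,Y=\OO(2),\qquad Y'=\OO(3).
\end{equation}

\begin{lemma}[Leading Amplitude]\label{lem:amp}
For $0\le t\le2t_*$ we have $\mathcal A=P_\sigma+\OO(1)$ and $\mathcal A^\circ=\mathcal B^\circ+\OO(4+j)$. Here $\mathcal B=\OO(3+j)$ is given by
\begin{align*}
\text{(a)}\quad\mathcal B&=-Z^2+ig\int_0^t(P_\sigma WZ)(s)\,ds,\\
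\text{(b)}\quad\mathcal B&=-ig\int_0^t(P_\sigma WY)(s)\,ds,\\
\text{(c)}\quad\mathcal B&=Y^*Y+i\int_0^t(Y^*Y')(s)\,ds-\int_0^t\!\int_0^{s_2}Y'(s_1)^*Y'(s_2)\,ds_1ds_2 .
\end{align*}
\end{lemma}
\begin{proof}
Let $h=0$ in cases (a) and (b), and $h=gP_\sigma WP_\sigma$ in case (c). By Lemma \ref{lem:sel}, $h$ is scalar, and $P_\sigma WP_\sigma=0$ in case (b). We have $[\hat L_0,Y]=g\overline P_\sigma WP_\sigma+Y'$, and in case (a) $[\hat L_0,Z]=-gP_\sigma WP_\sigma$. Hence in all cases
$$L_1Q=Q(\hat L_0+h)-\Xi,\qquad\Xi=Y'+gW(Y-Z)-Yh=\OO(3).$$
Define $U_h$ like $U$, with $\hat L_0+h$ in place of $L_1$. We apply Duhamel's formula to $e^{itL_1}Q$ and then to $Q^*e^{isL_1}$. This gives
\begin{align}
\mathcal A={}&Q^*Q\,U_h(0,t)-i\int_0^tU_h(0,s)\,(Q^*\Xi)(s)\,U_h(s,t)\,ds\nonumber\\
&-\int_0^t\!\int_0^{s_2}U_h(0,s_1)\,\Xi(s_1)^*\,U(s_1,s_2)\,\Xi(s_2)\,U_h(s_2,t)\,ds_1ds_2 .\label{eq:duhamel}
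\end{align}
Here $Q^*Q=P_\sigma-Z^2+Y^*Y$. By Lemma \ref{lem:N} and Duhamel's formula, $U-1$ and $U_h-1$ are $\OO(1)$. So the double integral is $\OO(4)$, and $\mathcal A=P_\sigma+\OO(1)$. The orders of $\mathcal B$ follow from \eqref{eq:orders}.

Note that $P_\sigma Y=P_\sigma Y'=0$. In case (a) we have $U_h=1$ and $Q^*\Xi=-gP_\sigma WZ+\OO(4)$, which proves the claim. In the other two cases
$$\Xi=Y'+\OO(4),\qquad Q^*\Xi=gP_\sigma WY-Y^*Y'+\OO(6).$$
This proves the claim in case (b), where again $U_h=1$.

In case (c) the operator
$$P_\sigma WY=g\int P_\sigma D(k_1)R_\sigma D(k_2)P_\sigma\,\Phi(k_1)\Phi(k_2)\,dk_1dk_2$$
is scalar. Indeed, its normal ordered part involves only the symmetrized kernel, and both this kernel and the vacuum expectation are scalar by Lemma \ref{lem:sel}. This is Van Vleck's cancellation, here to all orders in $g$. Since $U_h$ is scalar on $\ran P_\sigma$, the terms of \eqref{eq:duhamel} which come from $P_\sigma$ and from $P_\sigma WY$ do not contribute to $\mathcal A^\circ$. All other terms are $\OO(4)$. In them we replace $U$ and $U_h$ by $1$ and $\Xi$ by $Y'$, with an error $\OO(5)$.
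\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
By the two lemmas $\kappa(t)=1+o(1)$. In Lemma \ref{lem:quad} we may replace $\mathcal A^\circ$ by $\mathcal B^\circ$. The error is at most $CT^{7+2j-C\epsilon}=o(tT^\nu)$.

We have $\mathcal B=\int b(k_1,k_2)\Phi(k_1)\Phi(k_2)\,dk_1dk_2$ with a matrix valued kernel $b$. To write it down put
$$e_t=\int_0^te^{i(u_1+u_2)s}ds,\qquad\mathcal I(E)=\int_0^t\!\int_0^{s_2}e^{iu_1s_1+iu_2s_2+iE(s_2-s_1)}ds_1ds_2 .$$
Then $b=g^2P_\sigma D(k_1)\,\mathsf b\,D(k_2)P_\sigma$, where
\begin{align*}
\text{(a)}\quad\mathsf b&=\big(-ie_tu_2^{-1}-(u_1u_2)^{-1}\big)P_\sigma,\\
\text{(b)}\quad\mathsf b&=-ie_tR_\sigma,\\
\text{(c)}\quad\mathsf b&=R_\sigma\big(ie_tu_2+1+u_1u_2\,\mathcal I(K_\sigma)\big)R_\sigma .
\end{align*}
The vacuum expectation of $\mathcal B$ involves only $\alpha_1=\alpha_2$ and $u_1=-u_2$. It is scalar by Lemma \ref{lem:sel}, so $\mathcal B^\circ$ is normal ordered. Wick's theorem and \eqref{eq:cross} give
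\begin{equation}\label{eq:wick}
\VV_0^*\mathcal B^\circ J\mathcal B^\circ J\VV_0\,\varphi=\frac12\int\tilde b\,\varphi\,\tilde b^*\,d\mu,\qquad\tilde b=b^\circ(k_1,k_2)+b^\circ(k_2,k_1),
\end{equation}
where $d\mu=\prod_{i=1,2}\chi_s(u_i)^2\varrho(u_i)\,dk_i$.

We claim that only the first term of $\mathsf b$ matters. We have $\int|e_t|^2du_1=2\pi t$ and $\varrho\le CT^3$, and $\int\varrho(u)|u|^pdu=C_pT^{4+p}$ for $p>-3$. Hence
\begin{equation}\label{eq:mainbound}
\int|e_tu_2^j|^2d\mu\le CtT^\nu .
\end{equation}
In case (a), $\int(u_1u_2)^{-2}d\mu\le CT^4=o(tT^5)$, because $tT\to\infty$. In case (c), $\|R_\sigma D(k)P_\sigma\|\le C$ and $\int d\mu\le CT^8=o(tT^9)$. For $E\ge\sigma/2$ and $|u_1|,|u_2|\le\sigma/4$, explicit integration gives
$$|\mathcal I(E)|\le4\sigma^{-1}|e_t|+32\sigma^{-2}.$$
The remaining values of $u_1,u_2$ have $\mu$-measure $O(T^\infty)$, and $|\mathcal I|\le t^2$ there. Since $T/\sigma\to0$, it follows that
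$$\int\sup_{E\ge\sigma/2}|u_1u_2\,\mathcal I(E)|^2d\mu\le C\big(tT^{11}\sigma^{-2}+T^{12}\sigma^{-4}\big)+O(T^\infty)=o(tT^9).$$
The claim now follows from the Cauchy-Schwarz inequality.

By Theorem \ref{thm:ground}(iv) and \eqref{eq:mainbound} we may also replace $P_\sigma$, $R_\sigma$, $D(k_i)$ by $P$, $R$, $D_{\alpha_i}$, and $\chi_s$ by $1$. The error is again $o(tT^\nu)$. After these replacements
$$\tilde b=-ig^2e_t\big(u_2^j\mathsf X_{\alpha_1\alpha_2}+u_1^j\mathsf X_{\alpha_2\alpha_1}\big)^\circ,$$
where $\mathsf X_{\alpha\beta}$ equals $PD_\alpha PD_\beta P$, $PD_\alpha RD_\beta P$ or $-PD_\alpha R^2D_\beta P$, respectively. On the line $u_2=-u_1=u$ the bracket equals $u^jM_{\alpha_1\alpha_2}$, up to a factor of modulus one.

In the variables $x_i=u_i/T$ the function $T|e_t|^2/(2\pi t)$ is a Fej\'er kernel in $x_1+x_2$ with parameter $tT\to\infty$. The integral of the other factors at fixed $x_1+x_2$ is bounded and continuous. Thus, up to $o(tT^\nu)$, the expression \eqref{eq:wick} equals
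$$\pi g^4tT^\nu\int_\R\frac{x^{\nu-1}\,dx}{4\sinh^2(x/2)}\ \sum_{\alpha,\beta}M^\circ_{\alpha\beta}\,\varphi\,M^\circ_{\alpha\beta}.$$
The integral has the value $2(\nu-1)!\,\zeta(\nu-1)$, and the theorem follows.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g_0$ be such that Theorems \ref{thm:ground} and \ref{thm:res} apply. Put $\tilde\VV=1(|A|\le T^{-1-\epsilon})\VV$ and
$$\mathcal Y=\mathcal Pe^{-TA}\tilde\VV,\qquad\mathcal C_0(t)=(e^{TA}\tilde\VV)^*e^{itL_+}\mathcal Y .$$
We have $\|e^{\pm TA}\tilde\VV\|\le2\exp(T^{-\epsilon})$, whereas $e^{-\gamma t_*}=\exp(-c_gT^{-2\epsilon})$. By \eqref{eq:trans}, Theorem \ref{thm:res}(ii) and Proposition \ref{prop:ref}, $\mathcal C_0(t)=\mathcal C(t)+O(T^\infty)$ on $[t_*,2t_*]$. Theorem \ref{thm:dyn} therefore gives
\begin{equation}\label{eq:C0}
\mathcal C_0(t)=\kappa(t)+tT^\nu\big(\mathcal E+o(1)\big)=1+o(1),\qquad t\in[t_*,2t_*].
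\end{equation}
In particular $\mathcal Y$ is injective. Since $\mathcal P$ has rank at most $d^2$, the map $\mathcal Y$ is a bijection onto $\ran\mathcal P$. We define
$$\Lambda_T=-i\,\mathcal Y^{-1}L_+\mathcal Y .$$
The eigenvalues of $i\Lambda_T$ are the resonances in $\{\im z\le c_gT\}$. By Theorem \ref{thm:res}(iii), none of them comes from the uncoupled bosons $a'$.

We first prove \eqref{eq:main}. For $0\le s\le t_*$ we have
$$e^{-s\Lambda_T}=\mathcal C_0(t_*)^{-1}\mathcal C_0(t_*+s)=1+o(1),$$
uniformly in $s$. By continuity in $s$, the principal logarithm of this matrix is $-s\Lambda_T$. For $s=t_*$ we obtain from \eqref{eq:C0}
$$-t_*\Lambda_T=\log\frac{\kappa(2t_*)}{\kappa(t_*)}+t_*T^\nu\big(\mathcal E+o(1)\big).$$
A symmetry maps $M^\circ_{\alpha\beta}$ to $\pm\sum o_{\alpha'\alpha}o_{\beta'\beta}M^\circ_{\alpha'\beta'}$. So $\sum_{\alpha,\beta}(M^\circ_{\alpha\beta})^2$ is scalar, and $\mathcal D+\mathcal E$ is a real multiple of the identity. Hence there are real numbers $\mu_T$ with
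$$T^{-\nu}\Lambda_T=\mu_T+\mathcal D+o(1).$$
By Theorem \ref{thm:res}(iii), the smallest real part of an eigenvalue of $\Lambda_T$ is $0$. The same is true for $\mathcal D$, because $\mathcal D\ge0$ and $\mathcal DP=0$. Therefore $\mu_T\to0$, which is \eqref{eq:main}.

We turn to \eqref{eq:expansion}. For $w\in D(e^{TA})\cap D(e^{-TA})$ put
$$\xi(w)=\mathcal Y^{-1}\mathcal Pe^{-TA}w,\qquad\xi'(w)=\mathcal Y^*e^{TA}w .$$
By \eqref{eq:trans} and Theorem \ref{thm:res}(ii),
\begin{equation}\label{eq:general}
\big|\inn{w',e^{itL}w}-\inn{\xi'(w'),e^{-t\Lambda_T}\xi(w)}\big|\le C_ge^{-\gamma t}\|e^{TA}w'\|\|e^{-TA}w\| .
\end{equation}
Let $w=X\Omega_T$. Since $X$ commutes with $A$, Theorem \ref{thm:res}(iii) gives $\|e^{\pm TA}w\|\le2\|X\|$. In the same way as for \eqref{eq:C0} we find
\begin{align*}
\mathcal C_0(t_*)\xi(w)&=\VV^*e^{it_*L}w+O(T^\infty),\\
e^{-t_*\Lambda_T^*}\xi'(w)&=\VV^*e^{-it_*L}w+O(T^\infty).
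\end{align*}
By Proposition \ref{prop:ref}(i) and $t_*\sigma^2\to0$, we have $e^{\pm it_*L}\VV=\VV_0+o(1)$. Hence
\begin{equation}\label{eq:xi}
\xi(w)=\VV_0^*w+o(1),\qquad\xi'(w)=\VV_0^*w+o(1).
\end{equation}
Taking $w=w'=\Omega_T$ and $t=t_*$ in \eqref{eq:general} shows that $\|\VV_0^*\Omega_T\|\to1$. The vector $\Omega_T$ is invariant under $J$, and by \eqref{eq:KMS} it is invariant under all symmetries. So $\VV_0^*\Omega_T$ is a real multiple of $P_\sigma$, and
$$\Omega_T=\pm d^{-1/2}\VV_0P_\sigma+o(1).$$
With the same sign we define $\xi_T(X)=\pm d^{1/2}\xi(X\Omega_T)$ and $\xi'_T(X)=\pm d^{1/2}\xi'(X\Omega_T)$. Then \eqref{eq:general} gives \eqref{eq:expansion}. By \eqref{eq:xi} both matrices equal $P_\sigma XP_\sigma+o(1)$, which converges to $PXP$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The limit follows from \eqref{eq:expansion} and \eqref{eq:main}. Since $\inn{\varphi,\mathcal D\varphi}=c_\nu g^4\sum\|[M_{\alpha\beta},\varphi]\|^2$, the kernel of $\mathcal D$ is the commutant of the $M_{\alpha\beta}$. If it is trivial, then by \eqref{eq:main} the eigenvalue $0$ of $\Lambda_T$ is simple for small $T$. The smallest real part of the other eigenvalues is $(\lambda_1+o(1))T^\nu$. Theorem \ref{thm:res}(iii) shows that $\ker L=\C\Omega_T$. By \eqref{eq:transres}, the matrix elements of $(L-z)^{-1}$ on a dense set continue analytically across $\R\setminus\{0\}$. Hence the spectrum is absolutely continuous there.
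\end{proof}

\appendix
\section{Elementary Estimates}

We have $f(u)=T^{3/2}f_1(u/T)$, where $f_1(x)=x(x/(1-e^{-x}))^{1/2}$. The function $f_1(x)/x$ is analytic for $|\im x|<2\pi$. Differentiating the explicit formula gives, for $|\im u|\le T$,
\begin{equation}\label{eq:f}
\begin{gathered}
|f'(u)|\le C(T+|u|)^{1/2},\\
|\partial^l(f(u)/u)|\le C_lT^{-l}(T+|u|)^{1/2},\qquad|\partial^lf(u)|\le C_lT^{-l}(T+|u|)^{3/2}.
\end{gathered}
\end{equation}

For a square integrable function $G$ with values in the bounded operators, let $\phi(G)=\int(G(k)a^*(k)+G(k)^*a(k))\,dk$. The Cauchy-Schwarz inequality gives the usual bounds
\begin{equation}\label{eq:field}
\begin{gathered}
\|\phi(G)(N+1)^{-1/2}\|\le2\|G\|_2,\qquad H_f+\phi(G)\ge-\|u^{-1/2}G\|_2^2,\\
\|\phi(G)\psi\|\le2\|u^{-1/2}G\|_2\|H_f^{1/2}\psi\|+\|G\|_2\|\psi\|,
\end{gathered}
\end{equation}
the last two for bosons with $u>0$. If a self-adjoint operator $\mathsf L$ commutes with $N$, the first bound shows that the Dyson series for $e^{it(\mathsf L+\phi(G))}$ converges on vectors with finitely many bosons. It also converges after multiplication by any power of $N$.

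\begin{lemma}\label{lem:N}
Let $\mathsf L$ be self-adjoint and commute with $N$. For every positive integer $l$,
$$\|(N+1)^{l/2}e^{it(\mathsf L+\phi(G))}(N+1)^{-l/2}\|\le C_l(1+|t|\,\|G\|_2)^l .$$
\end{lemma}
\begin{proof}
Let $\psi$ be normalized with finitely many bosons, and let $y(t)$ be the expectation of $(N+1)^l$ in the evolved vector. We have $\pm i[(N+1)^l,\phi(G)]\le C_l\|G\|_2(N+1)^{l-1/2}$. Hence $|y'|\le C_l\|G\|_2\,y^{1-1/2l}$, and the claim follows by integration.
\end{proof}

The following identity is due to \cite{JP2}. We recall the argument.

\begin{lemma}\label{lem:trans}
For $t\ge0$ and $w\in D(e^{-TA})$ we have $e^{-TA}e^{itL}w=e^{itL_+}e^{-TA}w$.
\end{lemma}
\begin{proof}
The operator $e^{-TA}$ is the second quantization of $\psi(u)\mapsto\psi(u+iT)$. The vectors $X\otimes a^*(\psi_1)\cdots a^*(\psi_l)\Omega$, with all $\psi_i$ in the domain of this map, span a core. On this core $e^{-TA}$ intertwines $e^{isL_0}$ with $e^{is(L_0+iTN)}$. By Cauchy's theorem it intertwines $I$ with $I_+$. Hence it maps the Dyson series of $e^{itL}w$ term by term to that of $e^{itL_+}e^{-TA}w$. Both series converge and $e^{-TA}$ is closed.
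\end{proof}

\end{document}
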